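\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\W}{\mathscr{W}}
\newcommand{\Wb}{\overline{\mathscr{W}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\BRS}[1]{H^{\frac{\infty}{2}+0}_{f_\theta}(#1)}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Rationality of Bershadsky-Polyakov algebras]
{An elementary proof of the rationality of Bershadsky-Polyakov vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Arakawa's theorem that the simple
Bershadsky-Polyakov vertex algebra of level $k=p/2-3$, $p=3,5,7,\dots$, is
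rational. Both complete reducibility and the list of simple modules are derived
from the commutation relations and the Poincar\'e-Birkhoff-Witt theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Bershadsky-Polyakov vertex algebra $\W^k=W_3^{(2)}$ \cite{Pol90,Ber91} is the
quantum BRST reduction of $\wh{\mf{sl}}_3$ at level $k$ with respect to a minimal
nilpotent element. Kac and Wakimoto \cite{KW08} predicted that its simple quotient
$\W_k$ is rational at the admissible levels with denominator $2$, and Arakawa
\cite{Ara13} confirmed this. The purpose of this article is to give a simpler proof
of his result.

\begin{MainTh}[Arakawa \cite{Ara13}]
Let $k=p/2-3$, where $p\geq 3$ is odd. Then $\W_k$ is rational. Its simple modules
are in bijection with the dominant integral weights of $\wh{\mf{sl}}_3$ of level
$p-3$, and each of them is the quantum BRST reduction of an irreducible admissible
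$\wh{\mf{sl}}_3$-module of level $k$.
\end{MainTh}

The proof in \cite{Ara13} starts from the $C_2$-cofiniteness of $\W_k$
\cite{Ara15}. It constructs the simple modules by combining \cite{Ara05} with a
theorem of Malikov and Frenkel \cite{MF99}, and it takes the vanishing of
extensions from Gorelik and Kac \cite{GK11}. Later proofs are more general, but they
too rest on substantial theories. Those of \cite{AvE23,FKR21} use the representation
theory of admissible affine vertex algebras, that of \cite{McR} adds tensor
categories to \cite{AvE23}, and those of \cite{ACL17,CL22} use the rationality of
principal $W$-algebras.

None of these results enters our proof of rationality or our classification of
simple modules. Nor do we use a determinant formula, a linkage principle or a
character formula. Apart from generalities on vertex algebras, we need only the fact
that Verma modules over $\W^k$ have PBW bases. The BRST functor appears at the very
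end, where \cite{Ara05} serves to recognize modules that have already been
classified.

We work with the quotient of $\W^k$ by the relation $G^+(z)^{p-2}=0$, and there are
three steps. First, the highest weights of this quotient lie at transversal
intersections of two families of lines. Second, a count of $J_0$-eigenvalues shows
that its universal highest weight modules have only the obvious relations in low
degrees. In particular they are nonzero. Third, a singular vector in such a module
would be killed by a power of $G^+_{-1/2}$ within this range of degrees, where
$G^+_{-1/2}$ is injective. So these modules are simple, and rationality follows.

The null vector, the formula \eqref{eq:string} (which follows Smith \cite{Smi90})
and the use of spectral flow are ideas of \cite{Ara13}; we prove again what we need
of them. The half-integer grading and the symmetry $J\mapsto -J$ were exploited in
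\cite{AK21,FKR21}, and the action of the symmetries on highest weights is described
in \cite{FKR21}. The overall plan imitates the case of integrable affine vertex
algebras \cite{FZ92}, with \eqref{eq:casimir} in the role of the Casimir identity.
The arguments for the three steps above are, to our knowledge, new in this setting.

\section{Singular vectors at exceptional levels}

Throughout, $p\geq3$ is odd and $\kappa=k+3=p/2$, so that $\kappa\notin\Z$. The
vertex algebra $\W^k$ is freely generated by a Virasoro field
$T(z)=\sum T_nz^{-n-2}$ and fields $J(z)=\sum J_nz^{-n-1}$,
$G^\pm(z)=\sum G^\pm_rz^{-r-3/2}$, where $n\in\Z$ and $r\in\frac12+\Z$. The
relations are
\begin{align*}
&[J_m,J_n]=\tfrac{p-3}{3}m\delta_{m+n,0},\qquad
[J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad [G^\pm_r,G^\pm_s]=0,\\
&[T_m,J_n]=-nJ_{m+n},\qquad [T_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\\
&[G^+_r,G^-_s]=3(J^2)_{r+s}-\kappa T_{r+s}+\tfrac32(\kappa-2)(r-s)J_{r+s}\\
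&\hspace{5cm}+\tfrac12(\kappa-2)(p-3)(r^2-\tfrac14)\delta_{r+s,0},
\end{align*}
with ${:}J(z)^2{:}=\sum (J^2)_nz^{-n-2}$. We call $J_n,T_n,G^\pm_r$ the
\emph{modes}, positive or negative according to the index, and we put
$E_\pm=G^\pm_{-1/2}$. The eigenvalue of $J_0$ is the \emph{charge}.

A module is \emph{positively graded} if it has a $\frac12\Z_{\geq0}$-grading in which
$w_{(n)}$ has degree $\Delta-n-1$ for all $w$ of conformal weight $\Delta$.
\emph{Rational} means that all positively graded modules are completely reducible.
Conformal weights may be taken with respect to $T$ or, as in \cite{Ara13}, with
respect to $L=T+\frac12\partial J$. We treat both cases. For ungraded modules see
Remark \ref{Rem:lisse}.

A $\W^k$-module $M$ has twists $\tau(M)$ and $\psi(M)$. They have the same
underlying space, and the modes act through the substitutions
\begin{align*}
\tau:\quad&J_n\mapsto -J_n,\quad T_n\mapsto T_n,\quad
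G^\pm_r\mapsto\pm G^\mp_r,\\
\psi:\quad&J_n\mapsto J_n-\tfrac{p-3}{3}\delta_{n,0},\quad
T_n\mapsto T_n-J_n+\tfrac{p-3}{6}\delta_{n,0},\quad
G^\pm_r\mapsto G^\pm_{r\mp1}.
\end{align*}
Here $\tau$ is an automorphism of $\W^k$ and $\psi$ is the spectral flow
\cite{Li97}. Both twists are invertible and preserve submodules, and
$\tau\psi=\psi^{-1}\tau$.

Let $\Omega(M)$ be the space of \emph{singular} vectors of $M$, those killed by all
positive modes. It is a module over the polynomial ring $\C[J_0,T_0]$. Suppose that
$M$ is generated by a singular eigenvector $v$ of $J_0$ and $T_0$. Then, for any
total order on the negative modes, the ordered monomials in them applied to $v$ span
$M$. Indeed, if the modes of $J,G^\pm,T$ are given sizes $1,\frac32,2$, every
commutator lowers the total size, and the usual induction applies. The PBW theorem
\cite[Section 6]{KW04} says that for each pair of eigenvalues there is such a module,
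the \emph{Verma module}, in which the ordered monomials form a basis. The order is
immaterial, by counting dimensions. Every $M$ as above is a quotient of a Verma
module.

By a \emph{triple} we mean $\lam=(a,b,c)\in\Z^3$ with $a+b+c=p$. Set
$\xi_\lam=(b-a)/3$ and
\begin{equation}\label{eq:h}
h_\lam=\frac{a^2+ab+b^2-3}{3\kappa}-\frac{a+b}{2}+1
=\frac{a^2+b^2+c^2-6}{3p}-\frac{p+c}{6}+1 .
\end{equation}
Let $\Omega_\lam(M)\subset\Omega(M)$ be the subspace on which
$(J_0,T_0)=(\xi_\lam,h_\lam)$. We write $V(\lam)$ for the Verma module with these
eigenvalues and $L(\lam)$ for its simple quotient. The parametrization comes from
the polynomial
\begin{equation*}
q(t)=t^2-(\kappa-3J_0)t+3J_0^2-\tfrac32\kappa J_0-\kappa T_0+\kappa-1,
\end{equation*}
whose two lower coefficients freely generate $\C[J_0,T_0]$. We have
\begin{equation}\label{eq:roots}
q(t)=(t-a)(t-\kappa+b)\qquad\text{at }(J_0,T_0)=(\xi_\lam,h_\lam).
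\end{equation}
The only integer root is $a$. In particular $(\xi_\lam,h_\lam)$ determines $\lam$.

\begin{Pro}\label{Pro:string}
Let $M$ be a $\W^k$-module and $v\in\Omega(M)$. For $i\geq1$,
\begin{equation}\label{eq:string}
G^-_{1/2}E_+^iv=-iE_+^{i-1}q(i)v .
\end{equation}
If $v\in\Omega_{(a,b,c)}(M)$ with $a\geq1$, then
\begin{enumerate}
\item $E_+^{a-1}v$ generates the same submodule as $v$;
\item $E_+^av\in\Omega_{(-a,a+b,a+c)}(M)$;
\item if $E_+^av=0$, then $E_+^{a-1}v\in\Omega_{(c,a,b)}(\psi(M))$.
\end{enumerate}
\end{Pro}

\begin{proof}
By induction on $j$, all positive modes other than $G^-_{1/2}$ kill $E_+^jv$. Hence
$[G^-_{1/2},E_+]$ maps $E_+^jv$ to
\[
E_+^j\bigl(-3(J_0+j)^2+\tfrac32(\kappa-2)(J_0+j)+\kappa(T_0+\tfrac j2)\bigr)v .
\]
Summing over $0\leq j<i$ gives \eqref{eq:string}. By \eqref{eq:roots} we obtain (1),
and we see that $E_+^av$ is singular. A vector is singular in $\psi(M)$ exactly when,
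in $M$, it is killed by $E_+$ and by the positive modes other than $G^-_{1/2}$. This
holds for the vector in (3). The eigenvalues in (2) and (3) are
$(\xi_\lam+a,\,h_\lam+\frac a2)$ and $(\frac{a-c}{3},\,h_\lam+\frac{c-b}{6})$, where
$\lam=(a,b,c)$. By \eqref{eq:h} they belong to the stated triples.
\end{proof}

Twisting by $\tau$ gives the \emph{mirror} of Proposition \ref{Pro:string}. It says
that $G^+_{1/2}E_-^iv=iE_-^{i-1}q(\kappa-i)v$, and that for $b\geq1$ statements
(1)--(3) hold for $E_-^{b-1}v$ and $E_-^bv$, with $\Omega_{(a+b,-b,b+c)}(M)$ in (2)
and $\Omega_{(b,c,a)}(\psi^{-1}(M))$ in (3).

In $L(a,b,c)$ the singular vector $E_+^av$ must vanish. Therefore
\begin{equation}\label{eq:psiL}
\psi(L(a,b,c))\cong L(c,a,b)\qquad\text{if }a\geq1 .
\end{equation}

Put $u^\pm=(G^\pm_{-3/2})^{p-2}\1\in\W^k$, and let $I$ be the submodule generated by
$u^+$. It is an ideal, because $\partial=T_{-1}$.

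\begin{Pro}\label{Pro:null}
The vector $u^+$ is singular in $\psi(\W^k)$. The ideal $I$ is proper and contains
$u^-$.
\end{Pro}

\begin{proof}
We have $\1\in\Omega_{(1,1,p-2)}(\W^k)$ and $E_+\1=0$, so
$\1\in\Omega_{(p-2,1,1)}(\psi(\W^k))$. On $\psi(\W^k)$ the mode $E_+$ acts as
$G^+_{-3/2}$. Hence $u^+\in\Omega_{(2-p,p-1,p-1)}(\psi(\W^k))$ by Proposition
\ref{Pro:string}(2). Its $T_0$-eigenvalue there exceeds that of $\1$, so
$\1\notin I$.

Now $\psi(I)$ maps onto $L(2-p,p-1,p-1)$. By \eqref{eq:psiL}, $I$ maps onto
$L(p-1,p-1,2-p)$, whose generator $v$ has $(J_0,T_0)=(0,p-2)$. By the mirror of
Proposition \ref{Pro:string}(1), $E_-^{p-2}v\neq0$. Thus the eigenvalues
$(2-p,\frac32(p-2))$ occur in $I$. The corresponding eigenspace of $\W^k$ is
$\C u^-$.
\end{proof}

Set $\Wb=\W^k/I$. A $\W^k$-module is a $\Wb$-module if and only if
$Y(u^+,z)=G^+(z)^{p-2}$ vanishes on it, and then $G^-(z)^{p-2}$ vanishes too. Hence
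$\tau$ and $\psi$ are autoequivalences of the category of $\Wb$-modules. Let $\Pi$
be the set of triples with $a,b,c\geq1$.

\begin{Pro}\label{Pro:omega}
For every $\Wb$-module $M$ we have
$\Omega(M)=\bigoplus_{\lam\in\Pi}\Omega_\lam(M)$. For $(a,b,c)\in\Pi$, the operators
$E_+^a$ and $E_-^b$ kill $\Omega_{(a,b,c)}(M)$, and
\begin{equation}\label{eq:rotate}
E_+^{a-1}:\Omega_{(a,b,c)}(M)\longrightarrow\Omega_{(c,a,b)}(\psi(M))
\end{equation}
is bijective.
\end{Pro}

\begin{proof}
Let $v\in\Omega(M)$. The coefficient of $z^{2-p}$ in $G^\pm(z)^{p-2}v=0$ is
$E_\pm^{p-2}v$. By \eqref{eq:string} and its mirror, $\Omega(M)$ is therefore a module
over
\[
A=\C[J_0,T_0]\Big/\Bigl(\prod_{a=1}^{p-2}q(a),\ \prod_{b=1}^{p-2}q(\kappa-b)\Bigr).
\]
The $2(p-2)$ numbers $a$ and $\kappa-b$ are distinct, and a monic quadratic has at
most two roots. So at each maximal ideal of $A$ exactly one factor $q(a)$ and exactly
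one factor $q(\kappa-b)$ vanish. These are two independent linear equations on the
coefficients of $q$, so the local ring is $\C$. Thus $A$ is a finite product of copies
of $\C$. By \eqref{eq:roots}, $\Omega(M)$ is a direct sum of spaces
$\Omega_{(a,b,c)}(M)$ with $a,b\geq1$.

Let $v$ be a nonzero vector in one of them. By Proposition \ref{Pro:string}(2) and
its mirror, $E_+^av$ and $E_-^bv$ belong to triples with a negative first or second
entry, so they vanish. Then $E_+^{a-1}v$ is a nonzero vector of
$\Omega_{(c,a,b)}(\psi(M))$. The first paragraph, applied to $\psi(M)$, gives
$c\geq1$. Finally, \eqref{eq:string} and the mirror of Proposition \ref{Pro:string}
for $\psi(M)$ show that a multiple of the operator $(G^-_{1/2})^{a-1}$ of $M$ is
inverse to \eqref{eq:rotate}.
\end{proof}

\section{Proof of Main Theorem}

For $\lam=(a,b,c)\in\Pi$, let $M(\lam)$ be the largest quotient of $V(\lam)$ that is
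a $\Wb$-module. It represents the functor $\Omega_\lam$ on $\Wb$-modules. So
\eqref{eq:rotate} and the definition of $\tau$ give
\begin{equation}\label{eq:S3}
\psi(M(a,b,c))\cong M(c,a,b),\qquad \tau(M(a,b,c))\cong M(b,a,c).
\end{equation}

For a subquotient $X$ of $V(\lam)$, let $X_{m,n}$ be the subspace on which
\begin{equation}\label{eq:bidegree}
J_0=\xi_\lam+n-m,\qquad T_0=h_\lam+\tfrac12(m+n).
\end{equation}
The modes $J_{-i}$ and $T_{-i}$ have bidegree $(i,i)$, and $G^\pm_{-r}$ has bidegree
$(r\mp\frac12,r\pm\frac12)$. Thus $X=\bigoplus_{m,n\in\Z_{\geq0}}X_{m,n}$, and $E_+$
has bidegree $(0,1)$.

\begin{Pro}\label{Pro:free}
Let $\lam=(a,b,c)\in\Pi$. Then $M(\lam)\neq0$, and $E_+^j$ is injective on
$M(\lam)_{m,n}$ whenever $m<c$ and $n+j<a$.
\end{Pro}

\begin{proof}
Let $v$ be the generator of $V(\lam)$. The vectors $E_+^av$ and $E_-^bv$ are singular.
Dividing by the submodules they generate, put
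\[
Q=V(\lam)/\langle E_-^bv\rangle,\qquad P=Q/\langle E_+^av\rangle .
\]
By Proposition \ref{Pro:omega}, $M(\lam)=P/N$ for some submodule $N$. We claim that
\begin{equation}\label{eq:claim}
N_{m,n}=0\qquad\text{for }m<c .
\end{equation}
Granting this, $Q\to M(\lam)$ is bijective in all bidegrees $(m,n)$ with $m<c$ and
$n<a$. Order the negative modes with $E_+$ leftmost and $E_-$ rightmost. Then $Q$ has
as a basis the ordered monomials in which the exponent of $E_-$ is less than $b$. So
$Q_{0,0}\neq0$ and $E_+$ is injective on $Q$, and the proposition follows.

To prove \eqref{eq:claim}, consider $y=E_-^{b-1}v\in P$. It generates $P$, and
$G^-_ry=0$ for $r\geq-\frac12$. The vectors $w_{(i)}y$, with $w\in I$ and $i\in\Z$,
span $N$. Indeed, they lie in $N$, and their span is a submodule by associativity
\cite[Section 4.5]{LL04}. In the quotient by this span, the vectors killed by $I$ form
a submodule containing $y$, so the quotient is a $\Wb$-module.

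Every negative mode other than $E_+$ raises the charge by at most as much as it raises
$m$. Ordering the modes with $E_+$ rightmost and using $E_+^av=0$, we find
\begin{equation}\label{eq:upper}
P_{m,n}\neq0\quad\Longrightarrow\quad n-m\leq a-1+m .
\end{equation}
Suppose $N\neq0$. Choose $N_{m,n}\neq0$ with $m$ minimal, and then with $n$ maximal.
Let $\pi:N\to N_{m,n}$ be the projection. By this choice, $\pi(G^-_rN)=0$ for all
$r\leq\frac12$. Since $G^-_{(i)}y=G^-_{i-1/2}y=0$ for $i\geq0$, the Borcherds identity
gives, for $w\in I$,
\[
Y(G^-_rw,z)y=\sum_{i\geq0}\binom{r+1/2}{i}(-z)^iG^-_{r-i}Y(w,z)y .
\]
Hence the nonzero map $w\mapsto\pi(Y(w,z)y)$ on $I$ vanishes on
$\sum_{r\leq1/2}G^-_rI$.

On the other hand, $\psi(I)$ is generated by the singular vector $u^+$. The negative
modes of $G^-$ act on $\psi(I)$ as the $G^-_r$ with $r\leq\frac12$, and the other
negative modes do not lower the charge. Ordering the former leftmost, we see that $I$
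is spanned by $\sum_{r\leq1/2}G^-_rI$ and vectors of charge at least $p-2$. So
$\pi(Y(w,z)y)\neq0$ for some $w$ of charge at least $p-2$. As $y$ has charge
$\xi_\lam-b+1$, this means that $n-m\geq p-b-1$. Now \eqref{eq:upper} yields
$m\geq p-a-b=c$.
\end{proof}

\begin{Pro}\label{Pro:simple}
For $\lam\in\Pi$ we have $M(\lam)=L(\lam)$. Moreover $\Wb=\W_k$.
\end{Pro}

\begin{proof}
Suppose that $M(\lam)$, $\lam=(a,b,c)$, has a nonzero proper submodule. The lowest
$T_0$-eigenspace of this submodule is singular. By Proposition \ref{Pro:omega} there is
a nonzero homomorphism $M(\mu)\to M(\lam)$ with $\mu=(a',b',c')\in\Pi$ and
$\mu\neq\lam$. Write $\mu-\lam=(\alpha,\beta,\gamma)$, so that
$\alpha+\beta+\gamma=0$. By \eqref{eq:S3} we may permute the entries of $\lam$ and
$\mu$ simultaneously. We may therefore assume that
\[
\alpha\leq\beta,\qquad\alpha\leq\gamma,\qquad b+b'\leq c+c' .
\]
Then $b+b'<p$, and $s=(\gamma-\alpha)/3$ satisfies $0\leq s<p$.

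Let $x\in M(\lam)_{m,n}$ be the image of the generator of $M(\mu)$. From
\eqref{eq:h} and \eqref{eq:bidegree} we get $n-m=(\beta-\alpha)/3$ and
\begin{equation}\label{eq:casimir}
\begin{split}
3pm&=\alpha(a+a'+p)+\beta(b+b')+\gamma(c+c')\\
&=(\beta-\alpha)(b+b'-p)+(\gamma-\alpha)(c+c'-p).
\end{split}
\end{equation}
If $s=0$, then $\beta>\alpha$ because $\mu\neq\lam$, and we would have $m<0$. So
$s>0$, and
\[
pm\leq s(c+c'-p)<sc .
\]
As $s<p$ and $c<p$, this gives both $m<c$ and $m<s$. The latter inequality implies
\[
n+a'=m+\tfrac13(\beta-\alpha)+\alpha+a=a+m-s<a .
\]
Hence $E_+^{a'}x\neq0$ by Proposition \ref{Pro:free}. This contradicts Proposition
\ref{Pro:omega}.

Finally, $\Wb$ is a nonzero quotient of $M(1,1,p-2)$, so it is simple.
\end{proof}

By Propositions \ref{Pro:omega} and \ref{Pro:simple}, the $L(\lam)$ with $\lam\in\Pi$
are $\W_k$-modules, and the singular vectors of any $\W_k$-module generate a direct sum
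of copies of them. The passage from here to rationality is standard.

\begin{Pro}\label{Pro:rational}
Every positively graded $\W_k$-module is a direct sum of modules $L(\lam)$ with
$\lam\in\Pi$.
\end{Pro}

\begin{proof}
We first show that every exact sequence of $\W_k$-modules
\[
0\to L(\lam)\to X\to L(\mu)\to0,\qquad\lam,\mu\in\Pi,
\]
splits. If $h_\mu\leq h_\lam$, the generalized $T_0$-eigenspace of $X$ for $h_\mu$ is
singular. It generates a semisimple submodule that maps onto $L(\mu)$, so the sequence
splits. If $h_\mu>h_\lam$, take contragredient modules with respect to $T$ (see
\cite[Section 5]{FHL93}, and \cite[Section 2.2]{AK21} for half-integer weights). This
reverses the sequence and preserves simplicity and lowest $T_0$-eigenvalues, so we are
back in the first case.

Next, a nonzero positively graded module has a nonzero singular vector in its lowest
component. This is clear for $T$. For $L$, all positive modes lower the degree except
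$G^-_{1/2}$, which preserves it. The relation $G^-(z)^{p-2}=0$ gives
$(G^-_{1/2})^{p-2}=0$ on the lowest component, so $G^-_{1/2}$ has a kernel there.

Now let $M$ be positively graded, and let $S$ be the submodule generated by
$\Omega(M)$. It is graded, and it is a direct sum of modules $L(\lam)$. If $S\neq M$,
then $M/S$ contains a submodule $X/S\cong L(\mu)$ with $\mu\in\Pi$. Let $x\in X$ lift
its generator. The positive modes map $x$ into $S$, and all but finitely many kill it.
So $S=S'\oplus S''$, where $S'$ has finite length and contains all these images. By the
first paragraph, the extension $X/S''$ of $L(\mu)$ by $S'$ splits. Hence some
$x'\in x+S'$ is singular modulo $S''$. The positive modes map $x'$ into
$S'\cap S''=0$. Thus $x'\in\Omega(M)\subset S$, a contradiction.
\end{proof}

We have shown that $\W_k$ is rational and that its simple modules are the pairwise
non-isomorphic $L(\lam)$, $\lam\in\Pi$. The map
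\[
(a,b,c)\mapsto(c-1)\Lam_0+(a-1)\Lam_1+(b-1)\Lam_2
\]
identifies $\Pi$ with the set of dominant integral weights of $\wh{\mf{sl}}_3$ of
level $p-3$.

It remains to recognize $L(\lam)$ as a BRST reduction. Let $\bar\Lam_1,\bar\Lam_2$ be
the fundamental weights of $\mf{sl}_3$, and let
$\theta=\bar\rho=\bar\Lam_1+\bar\Lam_2$, with $(\theta|\theta)=2$. Let
$\mathbf{L}_\nu$ be the irreducible $\wh{\mf{sl}}_3$-module of highest weight
$\nu=\bar\nu+k\Lam_0$, and let $\BRS{?}$ be the reduction functor for the minimal
nilpotent element. The following fact about the universal algebra holds at every level
$k\neq-3$.

\begin{Th}[{\cite[Main Theorem]{Ara05}, \cite[Theorem 6.3]{KW04}}]\label{Th:BRST}
If $k-(\bar\nu|\theta)\notin\Z_{\geq0}$, then $\BRS{\mathbf{L}_\nu}$ is the simple
$\W^k$-module generated by a singular vector with
\[
J_0=(\bar\nu|\bar\Lam_2-\bar\Lam_1),\qquad
T_0=\frac{(\bar\nu|\bar\nu+2\bar\rho)}{2(k+3)}-\frac{(\bar\nu|\theta)}{2}.
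\]
\end{Th}

For $\lam=(a,b,c)\in\Pi$ take $\bar\nu=(a-1)\bar\Lam_1+(b-1)\bar\Lam_2$. The simple
integral roots of $\nu$ are $\alpha_1$, $\alpha_2$ and $2\delta-\theta$. Their pairings
with $\nu+\bar\rho+3\Lam_0$ are the positive integers $a$, $b$ and $c$, so $\nu$ is
admissible. Theorem \ref{Th:BRST} applies because $k\notin\Z$, and by \eqref{eq:h} its
eigenvalues are $(\xi_\lam,h_\lam)$. Hence $L(\lam)\cong\BRS{\mathbf{L}_\nu}$. This
completes the proof of Main Theorem. \qed

\begin{Rem}\label{Rem:lisse}
The $C_2$-cofiniteness of $\W_k$ \cite{Ara15} was not used. It can be recovered from
the vectors $e^\pm=(G^\pm_{-3/2})^{p-3}\1$, which generate the lattice subalgebra found
in \cite{ACL17}. Applying \eqref{eq:rotate} three times to $\1$ shows that $e^+$ is the
image of $\1$ under an isomorphism $\W_k\to\psi^3(\W_k)$. Thus $e^\pm\neq0$ and
$\partial e^+=3J_{-1}e^+$. Solving the resulting differential equation, we get
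\[
Y(e^+,z)e^-=Cz^{9-3p}\exp\Bigl(3\sum_{n\geq1}\frac{J_{-n}}{n}z^n\Bigr)\1,
\]
and $C\neq0$ since $\W_k$ is simple. The coefficient of $z$ shows that $J^{3p-8}=0$ in
the Poisson algebra $\W_k/C_2(\W_k)$. The elements $G^\pm$ are nilpotent there too. So
is $\{G^+,G^-\}=3J^2-\kappa T$, because derivations preserve the nilradical. Hence this
algebra is finite-dimensional.

Over a rational $C_2$-cofinite vertex operator algebra of CFT type, such as $(\W_k,L)$,
every weak module is a direct sum of simple ordinary modules \cite{ABD04}. So
Proposition \ref{Pro:rational} holds for all $\W_k$-modules, graded or not.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABD04}
T.~Abe, G.~Buhl and C.~Dong.
Rationality, regularity, and $C_2$-cofiniteness.
{\em Trans. Amer. Math. Soc.}, Vol.~356, pp.~3391--3402, 2004.

\bibitem{AK21}
D.~Adamovi\'c and A.~Kontrec.
Classification of irreducible modules for Bershadsky-Polyakov algebra at certain
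levels. arXiv:1910.13781.

\bibitem{Ara05}
T.~Arakawa.
Representation theory of superconformal algebras and the Kac-Roan-Wakimoto conjecture.
{\em Duke Math. J.}, Vol.~130, pp.~435--478, 2005.

\bibitem{Ara13}
T.~Arakawa.
Rationality of Bershadsky-Polyakov vertex algebras.
{\em Comm. Math. Phys.}, Vol.~323, pp.~627--633, 2013.

\bibitem{Ara15}
T.~Arakawa.
Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of
$W$-algebras.
{\em Int. Math. Res. Not.}, pp.~11605--11666, 2015.

\bibitem{ACL17}
T.~Arakawa, T.~Creutzig and A.~R.~Linshaw.
Cosets of Bershadsky-Polyakov algebras and rational $W$-algebras of type $A$.
{\em Selecta Math.}, Vol.~23, pp.~2369--2395, 2017.

\bibitem{AvE23}
T.~Arakawa and J.~van Ekeren.
Rationality and fusion rules of exceptional $W$-algebras.
{\em J. Eur. Math. Soc.}, Vol.~25, pp.~2763--2813, 2023.

\bibitem{Ber91}
M.~Bershadsky.
Conformal field theories via Hamiltonian reduction.
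{\em Comm. Math. Phys.}, Vol.~139, pp.~71--82, 1991.

\bibitem{CL22}
T.~Creutzig and A.~R.~Linshaw.
Trialities of $W$-algebras. arXiv:2005.10234.

\bibitem{FKR21}
Z.~Fehily, K.~Kawasetsu and D.~Ridout.
Classifying relaxed highest-weight modules for admissible-level Bershadsky-Polyakov
algebras.
{\em Comm. Math. Phys.}, Vol.~385, pp.~859--904, 2021.

\bibitem{FHL93}
I.~B.~Frenkel, Y.-Z.~Huang and J.~Lepowsky.
On axiomatic approaches to vertex operator algebras and modules.
{\em Mem. Amer. Math. Soc.}, Vol.~104, No.~494, 1993.

\bibitem{FZ92}
I.~B.~Frenkel and Y.~Zhu.
Vertex operator algebras associated to representations of affine and Virasoro algebras.
{\em Duke Math. J.}, Vol.~66, pp.~123--168, 1992.

\bibitem{GK11}
M.~Gorelik and V.~Kac.
On complete reducibility for infinite-dimensional Lie algebras.
{\em Adv. Math.}, Vol.~226, pp.~1911--1972, 2011.

\bibitem{KW04}
V.~G.~Kac and M.~Wakimoto.
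Quantum reduction and representation theory of superconformal algebras.
{\em Adv. Math.}, Vol.~185, pp.~400--458, 2004.

\bibitem{KW08}
V.~G.~Kac and M.~Wakimoto.
On rationality of $W$-algebras.
{\em Transform. Groups}, Vol.~13, pp.~671--713, 2008.

\bibitem{LL04}
J.~Lepowsky and H.~Li.
{\em Introduction to vertex operator algebras and their representations}.
Progr. Math., Vol.~227, Birkh\"auser, 2004.

\bibitem{Li97}
H.~Li.
The physics superselection principle in vertex operator algebra theory.
{\em J. Algebra}, Vol.~196, pp.~436--457, 1997.

\bibitem{MF99}
F.~G.~Malikov and I.~B.~Frenkel.
Annihilating ideals and tilting functors.
{\em Funktsional. Anal. i Prilozhen.}, Vol.~33, No.~2, pp.~31--42, 1999.

\bibitem{McR}
R.~McRae.
On rationality for $C_2$-cofinite vertex operator algebras. arXiv:2108.01898.

\bibitem{Pol90}
A.~M.~Polyakov.
Gauge transformations and diffeomorphisms.
{\em Internat. J. Modern Phys. A}, Vol.~5, pp.~833--842, 1990.

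\bibitem{Smi90}
S.~P.~Smith.
A class of algebras similar to the enveloping algebra of $\mathrm{sl}(2)$.
{\em Trans. Amer. Math. Soc.}, Vol.~322, pp.~285--314, 1990.

\end{thebibliography}

\end{document}
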